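\documentclass[aps,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tall}{\theta_{\rm all}}

\begin{document}

\title{Absence of an inert phase for pressure-mediated combustion in disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A disordered explosive can be modeled as an array of hot spots with random ignition thresholds. Simulations have suggested that its phase diagram is the same whether the spots exchange heat or sound. In this article we prove that it is not. With undamped sound there is no inert phase: for every explosion strength $B>0$, one spot ignites the whole infinite sample with positive probability. This holds in dimensions $d=2,3$ for all three disorder models that were simulated. For two of them we find the exact exponent of the explosion probability, $\exp[-B^{-(d+1)/2+o(1)}]$ as $B\to0$. With undamped heat conduction the probability is at most $\exp(-e^{c/B})$ for these two models, and for the third it vanishes at small $B$. We also determine the soft gap needed for stability against a single sound pulse, and show that an absorption length $l$ restores an inert phase for $B\le c/(l\ln l)$.
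\end{abstract}

\maketitle

\section{Introduction}

Solid explosives usually start to react at isolated hot spots~\cite{Field}. Each spot ignites when the local temperature or pressure reaches a threshold. It then sends out a pulse which may ignite other spots. The basic question is whether this chain stops or consumes the sample.

Schiulaz, Laumann, Balatsky and Spivak studied this question numerically for spots with random thresholds~\cite{S17,S18}. For spots coupled by heat they found a transition from an inert to an explosive phase as the explosion strength $B$ grows. It is percolative at strong dissipation and first order at weak dissipation. In Ref.~\cite{S18} they also simulated spots coupled by undamped sound,
\begin{equation}\label{wave}
(\partial_t^2-\nabla^2)P(x,t)=\sum_y Q_y\,e^{-|x-y|^2/r_0^2}\,\delta(t-t_y),
\end{equation}
where the spot at $y$ ignites at time $t_y$ with strength $Q_y\propto B$. They reported a first-order transition in two and three dimensions, for three relations between strength and threshold, and concluded that the phase diagram is universal. Related work treats fronts driven by discrete heat sources~\cite{Goroshin,Lam} or discrete blasts~\cite{Mi}. We know of no earlier rigorous result on this phase diagram.

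In this article we show that heat and sound behave differently. In every bulk model simulated in Ref.~\cite{S18}, Eq.~\eqref{wave} has no inert phase. At small $B$ the explosion is a nucleation event, and for two of the three disorder models we obtain its exponent from matching upper and lower bounds. For the third model, heat conduction has a true inert phase even without dissipation.

Two older ideas lie behind these results. One is the amplification of a pressure wave by energy released in step with it~\cite{Lee}. The other is that rare droplets can turn an apparent transition into a crossover, as in bootstrap percolation~\cite{vanEnter,AL}. Unlike bootstrap percolation, the present dynamics has no evident monotonicity: a spot with a lower threshold may fire too early for its pulse to add to the others. The proofs therefore have to control the ignition times.

Section~\ref{sec:heat} defines the model and states the results for heat. Section~\ref{sec:sound} states the results for sound. The proofs are in Sec.~\ref{sec:methods}, and Sec.~\ref{sec:end} lists what remains open.

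\section{Hot spots in the deflagration regime}\label{sec:heat}

As in Ref.~\cite{S18}, the spots occupy the lattice $\Z^d$ with $d=2$ or $3$. We take the medium to be infinite. The lattice spacing, diffusion constant, heat capacity, speed of sound and largest threshold are set to $1$. The thresholds $T_x$ are independent, with density
\begin{equation}
\rho(u)\propto u^\alpha(1-u)^\alpha,\qquad 0<u<1,\quad \alpha>0 .
\end{equation}
Thus $\E T^{-s}<\infty$ exactly when $s<1+\alpha$. The strengths are
\begin{equation}
Q_x=B\,q(T_x),\qquad c\,u^\beta\le q(u)\le C\,u^\beta,\quad \beta\ge0 .
\end{equation}
Reference~\cite{S18} uses $\alpha=4$ and $q(u)=u$, $u^2$ or $(u+U)^{-1}$ with $U=1/2$. These linear, quadratic and inverse models have $\beta=1$, $2$ and $0$. Below, $c$ and $C$ denote positive constants which may change from line to line and depend only on $d$, $\alpha$, $q$ and $r_0$.

The spot at the origin, called the seed, is ignited at $t_0=0$. The field felt by spot $x$ is
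\begin{equation}\label{field}
\Phi(x,t)=\sum_{y\ne x}Q_y\,K(|x-y|,t-t_y),
\end{equation}
where the sum is over ignited spots and $K(r,t)=0$ for $t\le0$. Each spot $x\neq0$ ignites at most once, at the first time $t_x$ when $\Phi(x,t)=T_x$. For heat with relaxation time $\tau\le\infty$,
\begin{equation}\label{heat}
K(r,t)=(4\pi t)^{-d/2}e^{-r^2/4t-t/\tau}\le C r^{-d}e^{-r/2l},\qquad l=\sqrt\tau .
\end{equation}

Let $N$ be the total number of ignited spots, and put
\[
\theta(B)=\Prob(N=\infty),\qquad \tall(B)=\Prob(\text{every spot ignites}).
\]
We call the system inert if $\theta=0$. The order parameter of Ref.~\cite{S18} is the mean burned fraction. In a box around the seed whose size tends to infinity, its limiting values lie between $\tall$ and $\theta$.

\begin{theorem}\label{th:heat}
For the heat kernel \eqref{heat} the following hold.
\begin{enumerate}
\item[(a)] For every $\tau$, $\theta>0$ when $B$ is large enough. If $B\ln(2+l)\le c$, then $\E N\le C$. For a layer $\Z^2$ of spots in a three-dimensional host, the same holds with the condition $B\le c$, for all $\tau\le\infty$.
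\item[(b)] If $\beta>1$ and $B\le c$, then $\E N\le 1+CB^{1+\alpha}$ for all $\tau\le\infty$.
\item[(c)] If $\beta\ge0$ and $B\le c$, then $\theta\le\exp(-e^{c/B})$ for all $\tau\le\infty$.
\end{enumerate}
\end{theorem}

So both phases exist at every finite $\tau$. They also both exist at $\tau=\infty$ for the quadratic model, and for the embedded layer with any of the three models.

\section{Hot spots in the pressure-mediated regime}\label{sec:sound}

Now $\Phi$ is the pressure and $T_x$ is the critical pressure. According to Eq.~\eqref{wave}, $K$ solves the free wave equation with $K=0$ and $\partial_tK=e^{-r^2/r_0^2}$ at $t=0$. We use the exponents
\begin{equation}
\kappa=\frac{d-1}2,\qquad p=\frac d\kappa,\qquad s_d=p-1=1+\frac1\kappa=\frac{d+1}{d-1}.
\end{equation}
The peak of one pulse decays as $r^{-\kappa}$. Note that $s_2=3$ and $s_3=2$.

\begin{theorem}\label{th:sound}
For undamped sound, with any $r_0>0$, the following hold.
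\begin{enumerate}
\item[(a)] If $\beta\le s_d$, then $\tall(B)>0$ for every $B>0$.
\item[(b)] If $\alpha\le s_d$, then $\theta(B)=1$ for every $B>0$. If $\alpha>s_d$, then for all $n\ge1$
\begin{equation}\label{tail}
\Prob(N>n)\le\big(CB\,n^{2/(d+1)}\big)^{pn}.
\end{equation}
In particular $\theta(B)\le\exp(-cB^{-(d+1)/2})$ for $B\le c$.
\item[(c)] If $\beta\le1$ and $B\le c$, then
\begin{equation}\label{lower}
\tall(B)\ge\exp\big[-CB^{-(d+1)/2}\ln^{d+2}(1/B)\big].
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) covers all six bulk sound models of Ref.~\cite{S18}. The quadratic model thus has an inert phase with undamped heat and none with undamped sound, so the two phase diagrams differ qualitatively. For the linear and inverse models with $\alpha=4$, parts (b) and (c) give
\begin{equation}\label{exponent}
\lim_{B\to0}\frac{\ln\ln(1/\theta)}{\ln(1/B)}
=\lim_{B\to0}\frac{\ln\ln(1/\tall)}{\ln(1/B)}=\frac{d+1}2 .
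\end{equation}
For heat the same limits are infinite, by Theorem~\ref{th:heat}(c).

The exponent has a simple interpretation, which the proofs do not assume. Spots ignited by a passing front radiate in phase in the forward direction. Over a length $R$, the coherent spots fill a Fresnel zone of width $\sqrt R$. There are about $R^{1+\kappa}$ of them, and each contributes $BR^{-\kappa}$. The gain is therefore $BR$, and it overcomes diffraction at $R\sim1/B$. A needle of this length contains $B^{-(d+1)/2}$ spots.

Following Ref.~\cite{S18}, we describe absorption by multiplying $K$ by $e^{-r/l}$.

\begin{theorem}\label{th:damped}
For sound with absorption length $2\le l<\infty$ the following hold.
\begin{enumerate}
\item[(a)] If $\alpha>1$, then $\Prob(N>n)\le(CB\,l\ln l)^{2n}$ for all $n\ge1$. If $B\ge C$, then $\theta>0$.
\item[(b)] If $\beta\le1$, $B\le c$ and $l\ge CB^{-1}\ln(1/B)$, then $\Prob(N\ge c\,l^d)$ obeys the lower bound \eqref{lower}.
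\end{enumerate}
\end{theorem}

Hence the system is inert, with $\Prob(N>n)\le e^{-n}$, for $B\le c/(l\ln l)$. For $\beta\le1$ and large $l$, part (b) shows that this tail bound fails at $B=C\ln l/l$, because $d>(d+1)/2$. Its range of validity is thus $B\lesssim1/l$, up to logarithms.

\section{Analytical methods}\label{sec:methods}

All our kernels are nonnegative and, for $r\ge1$, bounded and continuous in $t$. On bounded time intervals they have Gaussian decay in $r$. By the Borel--Cantelli lemma, almost surely $T_x\ge|x|^{-d}$ for all but finitely many $x$. Finitely many sources can therefore trigger only finitely many spots in a bounded time, and the ignitions can be constructed in time order. The first lemma will show that they do not accumulate.

\begin{lemma}\label{paths}
Let the thresholds be independent, with $\E[Q_y/T_y]\le g$ for all $y$. Let $\mu\ge0$, let $h$ be a linear function, and put $J(v)=e^{h(v)}\sup_tK(|v|,t)e^{-\mu t}$. If $g\sum_{v\ne0}J(v)\le1/2$, there are variables $Z_x\ge0$ such that $Z_x$ is independent of $T_x$, $\E\sum_{x\ne0}Z_x\le1$, and
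\[
T_x\,e^{h(x)-\mu t_x}\le Z_x\qquad\text{for every ignited }x\ne0 .
\]
\end{lemma}

\begin{proof}
Call the left side $b_x$, so that $b_0\le1$. The equation $T_x=\Phi(x,t_x)$ gives
\[
b_x\le\sum_{y:\,t_y<t_x}J(x-y)\,(Q_y/T_y)\,b_y .
\]
By iteration, $b_x$ is at most the sum $Z_x$ of $\prod_{i<n}(Q_{y_i}/T_{y_i})J(y_{i+1}-y_i)$ over all self-avoiding paths $0=y_0,\dots,y_n=x$. The paths with $n$ steps contribute at most $2^{-n}$ to $\E\sum_xZ_x$.
\end{proof}

With $h=0$ and $g=CB$, the lemma gives
\begin{equation}\label{mean}
\E\sum_{x\ \rm ignited}e^{-\mu t_x}\le1+\E T^{-1}.
\end{equation}
By Eqs.~\eqref{heat} and \eqref{K4} below, $J$ is summable at $\mu=1$. Dominated convergence then gives $\sum J\to0$ as $\mu\to\infty$. So for every $B$ only finitely many spots ignite in a bounded time, and the process is defined for all $t$.

The second lemma converts a deterministic bound on the field into a probability bound. It is in the spirit of Sellke's construction of epidemics~\cite{Sellke}. Let $F(u)=\Prob(T\le u)$ and $M(x)=\sup_t\Phi(x,t)$. Define $\Lambda_n$ as the supremum of
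\begin{equation}\label{Lambda}
\sum_xF(M(x))=\int_0^1\#\{x:M(x)\ge u\}\,\rho(u)\,du
\end{equation}
over all fields \eqref{field} produced by at most $n$ sources at distinct sites, with arbitrary times and with strengths at most $B\sup q$.

\begin{lemma}\label{count}
$\Prob(N>n)\le\Lambda_n^n/n!\le(e\Lambda_n/n)^n$.
\end{lemma}

\begin{proof}
Assume $\Lambda_n<\infty$ and fix $T_0$. Consider a list $(x_1,u_1),\dots,(x_k,u_k)$ of distinct nonzero sites and threshold values. Let $t_i$ be the first time at which the field of the seed and the preceding entries reaches $u_i$ at $x_i$. Call the list admissible if $t_1\le\dots\le t_k<\infty$. If $N>n$, the first $n$ ignitions after the seed form an admissible list. Hence $\Prob(N>n\mid T_0)$ is at most the measure of the admissible lists of length $n$, where each entry is weighted by $\sum_x\int\rho(u)\,du$.

For an admissible list of length $k<n$, put $\Lambda(t)=\sum_xF(\max_{s\le t}\Phi(x,s))$, computed from its $k+1$ sources. This function is continuous, nondecreasing and at most $\Lambda_n$. The measure of the possible next entries with $t_{k+1}\in dt$ is at most $d\Lambda(t)$. Appending an entry does not change $\Lambda$ up to time $t_{k+1}$. By induction on $j$, the admissible extensions by $j\le n-k$ entries have measure at most
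\[
\int_{t_k}^\infty\frac{(\Lambda_n-\Lambda(t))^{j-1}}{(j-1)!}\,d\Lambda(t)\le\frac{(\Lambda_n-\Lambda(t_k))^j}{j!}.
\]
Take $k=0$ and $j=n$.
\end{proof}

\subsection{Analysis of the deflagration model}

\emph{Proof of Theorem~\ref{th:heat}(a).} Choose $\delta>0$ so that $\Prob(T\ge\delta)$ exceeds the site percolation threshold of $\Z^2$, which is less than $1$~\cite{Grimmett}. For large $B$, the pulse of one spot with $T\ge\delta$ exceeds $1$ at its nearest neighbors. Since $K\ge0$, the whole cluster of such spots containing the seed ignites, and $\theta>0$. This argument also proves the second claim of Theorem~\ref{th:damped}(a).

For the inert phase use Eq.~\eqref{mean} with $\mu=0$. By Eq.~\eqref{heat}, $\sum J\le C\ln(2+l)$ in the bulk. For the layer, $\sum J\le C\sum_{v\in\Z^2\setminus0}|v|^{-3}\le C$.

\emph{Proof of (b).} For $\beta>1$ and $x\ne0$,
\[
\sum_{y\ne0,x}|y|^{-d\beta}|x-y|^{-d}\le C|x|^{-d}.
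\]
Indeed, the terms with $|x-y|\ge|x|/2$ give at most $C|x|^{-d}$, and the others at most $C|x|^{-d\beta}\ln(2|x|)$. Let $C_1B|x|^{-d}$ bound the field of the seed. Suppose all other spots ignited so far have $T_y\le2C_1B|y|^{-d}$. Then the field they produce together with the seed is at most $(C_1+CB^\beta)B|x|^{-d}$. For small $B$ this is below $2C_1B|x|^{-d}$, so the next spot obeys the same bound. By induction,
\[
\E N\le1+\sum_{x\ne0}F(2C_1B|x|^{-d})\le1+CB^{1+\alpha}.
\]

\emph{Proof of (c).} Take at most $n$ sources, and a finite nonempty set $X$ on which $M\ge u$. Summing Eq.~\eqref{heat} over $X$ gives $|X|\le\xi\ln(2|X|)$ with $\xi=CBn/u$. Hence $|X|\le C\xi\ln(2+\xi)$. Since $\alpha>0$, Eq.~\eqref{Lambda} gives $\Lambda_n\le CBn\ln(2n)$ for $B\le1$. Lemma~\ref{count} yields $\Prob(N>n)\le(CB\ln2n)^n$. Choose the largest $n$ with $CB\ln2n\le1/e$. \qed

\subsection{Analysis of the pressure-mediated model}

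\subsubsection{A single pulse}

In three dimensions, for $t\ge0$,
\[
K(r,t)=\frac{r_0^2}{4r}\Big[e^{-(r-t)^2/r_0^2}-e^{-(r+t)^2/r_0^2}\Big].
\]
For $r,t\ge1$ the second exponential is at most $e^{-4/r_0^2}$ times the first. The two-dimensional kernel is obtained by integrating over the third coordinate and dividing by $\sqrt\pi\,r_0$. It is therefore at most a constant times
\begin{equation}\label{2d}
\int_0^\infty\frac{e^{-(v-\sigma)^2/r_0^2}}{\sqrt{v(2r+v)}}\,dv,\qquad\sigma=t-r,
\end{equation}
and for $r,t\ge1$ it is also at least a constant times this integral. In both dimensions, for $r\ge1$,
\begin{gather}
K(r,t)\le Cr^{-\kappa}e^{-(r-t)_+^2/r_0^2},\label{K1}\\
K(r,t)\le Ct^{1-d}\quad\text{if }t\ge2r,\label{K2}\\
K(r,r)\ge cr^{-\kappa},\qquad\int_r^{r+W}\!K(r,t)\,dt\ge cW(WR)^{-\kappa}\quad\text{if }r,W\in[1,R].\label{K3}
\end{gather}
For $d=3$ these bounds are immediate. For $d=2$, Eq.~\eqref{K1} follows from $v(2r+v)\ge2rv$, together with $(v-\sigma)^2\ge v^2+\sigma^2$ when $\sigma\le0$. For Eq.~\eqref{K2}, split the integral \eqref{2d} at $v=\sigma/2$. For Eq.~\eqref{K3}, keep only $\sigma\le v\le\sigma+1$.

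Equation~\eqref{K1} implies
\begin{equation}\label{K4}
K(r,t)\le Cr^{-\kappa}e^{t-r}.
\end{equation}
We also need the following sum, for a unit vector $\omega$ and $0<w\le1$:
\begin{equation}\label{fresnel}
\sum_{v\ne0}|v|^{-\kappa}e^{-|v|+(1-w)\,\omega\cdot v}\le C/w .
\end{equation}
This is clear for $w\ge1/2$. Otherwise compare the sum with an integral in polar coordinates. The angular integral is at most $Cr^{-\kappa}e^{-wr}$, and $r^{d-1-2\kappa}=1$.

If $\alpha\le s_d$, then $\kappa(1+\alpha)\le d$, so $\sum_xF(cQ_0|x|^{-\kappa})=\infty$. By Eq.~\eqref{K3} and the Borel--Cantelli lemma, the seed alone ignites infinitely many spots. This proves the first claim of Theorem~\ref{th:sound}(b).

\subsubsection{Upper bounds from interference}

The next lemma limits how well pulses can be focused, whatever their timing. It is a lattice relative of known maximal estimates for the wave equation~\cite{RV,BG,ALW}, and we prove the form we need.

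\begin{lemma}\label{interf}
Let $X,Y\subset\Z^d$ be finite, with arbitrary times $s_x$ for $x\in X$ and $t_y$ for $y\in Y$. Put $I(X,Y)=\sum_{x\ne y}K(|x-y|,s_x-t_y)$. Then
\begin{equation}\label{I1}
I(X,Y)\le C|X|^{1-1/p}\,|Y|^{1/p+2/(d+1)}.
\end{equation}
With absorption length $l\ge2$, $I(X,Y)\le C\,l\ln l\,\sqrt{|X||Y|}$.
\end{lemma}

\begin{proof}
\emph{Step 1: energy in a frequency shell.} For $\lambda\in2^{\Z}$ define
\[
f_Y(k)=\sum_{y\in Y}e^{i(k\cdot y-|k|t_y)},\qquad
\mathcal E_\lambda(Y)=(1+\lambda)^{-d}\int_{\lambda\le|k|\le2\lambda}|f_Y|^2\,dk,
\]
and likewise for $X$. Suppose first that all $t_y$ lie in $[0,1/\lambda]$, and expand
\[
f_Y(k)=\sum_{j\ge0}\frac{(-i|k|/\lambda)^j}{j!}\sum_y(\lambda t_y)^je^{ik\cdot y}.
\]
The ball $|k|\le4\lambda$ meets at most $C(1+\lambda)^d$ Brillouin zones. By Parseval's identity, each inner sum has squared $L^2$ norm at most $C(1+\lambda)^d|Y|$ on this ball, and hence so does $f_Y$. A common time shift does not change $|f_Y|$. If the times lie in an interval of length $\nu/\lambda$ with $\nu\ge1$, we cut it into $\lceil\nu\rceil$ pieces and use the Cauchy--Schwarz inequality:
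\begin{equation}\label{slab}
\int_{|k|\le4\lambda}|f_Y|^2\,dk\le C(1+\lambda)^d\,\nu|Y| .
\end{equation}
Consequently, if the points $(y,t_y)$ lie in a space-time cube of side $R\ge1$,
\begin{equation}\label{cube}
\mathcal E_\lambda(Y)\le C\min\{\lambda R,(\lambda R)^d\}\,|Y| .
\end{equation}
For $\lambda R<1$ we have used $|f_Y|\le|Y|\le CR^d$ in place of Eq.~\eqref{slab}.

For arbitrary positions and times we claim
\begin{equation}\label{any}
\mathcal E_\lambda(Y)\le C\nu|Y|,\qquad\nu=(\lambda^d|Y|)^{2/(d+1)}.
\end{equation}
If $\nu\le1$, this follows from $|f_Y|\le|Y|$. Otherwise fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[1,2]$ and supported in $[1/2,4]$. The standard dispersive estimate~\cite{KT} states that, uniformly in $x$,
\[
\Big|\int\chi(|k|/\lambda)\,e^{i(k\cdot x-|k|t)}dk\Big|\le C\lambda^d(1+\lambda|t|)^{-\kappa}.
\]
Divide time into slabs of length $\nu/\lambda$, and expand $\int\chi(|k|/\lambda)|f_Y|^2dk$ in pairs of sources. Pairs in equal or adjacent slabs contribute at most $C(1+\lambda)^d\nu|Y|$, by Eq.~\eqref{slab} and Cauchy--Schwarz. The other pairs contribute at most $C\lambda^d\nu^{-\kappa}|Y|^2=C\nu|Y|$. This proves Eq.~\eqref{any}.

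\emph{Step 2: sources that precede all targets.} For $t\ge0$, the spatial Fourier transform of $K$ is a constant times $e^{-r_0^2k^2/4}\sin(|k|t)/|k|$. Suppose every $s_x$ exceeds every $t_y$. Adding the nonnegative terms $x=y$, we get
\[
I(X,Y)\le C\int|f_X||f_Y|\,e^{-r_0^2k^2/4}\frac{dk}{|k|}
\le C\sum_\lambda\frac{e^{-c\lambda^2}}{\lambda}\sqrt{\mathcal E_\lambda(X)\,\mathcal E_\lambda(Y)} .
\]
If $X$ lies in a space-time cube of side $R$, use Eq.~\eqref{cube} for $X$ and Eq.~\eqref{any} for $Y$. The resulting power of $\lambda$ is $d/(d+1)-1/2>0$, so the sum converges:
\begin{equation}\label{sep1}
I(X,Y)\le CR^{1/2}|X|^{1/2}|Y|^\gamma,\qquad\gamma=\tfrac12+\tfrac1{d+1}.
\end{equation}
If $Y$ also lies in a cube, of side $9R$, we can use Eq.~\eqref{cube} twice:
\begin{equation}\label{sep2}
I(X,Y)\le CR\ln(2R)\sqrt{|X||Y|}.
\end{equation}

\emph{Step 3: the general case.} For a pair $(x,y)$ write $r=|x-y|$ and $t=s_x-t_y$. Pairs with $t<1$ or $r>2t$ have $K\le Ce^{-cr^2}$. They contribute at most $C\min(|X|,|Y|)$, which is within both claimed bounds.

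Each remaining pair has $R\le t<2R$ and $r\le4R$ for some $R\in\{1,2,4,\dots\}$. Let $I_R$ be the contribution of these pairs. Tile space-time by half-open cubes $\Gamma$ of side $R$. Let $X_\Gamma$ be the part of $X$ in $\Gamma$, and let $Y_\Gamma$ consist of the sources that form such a pair with a point of $X_\Gamma$. Then $Y_\Gamma$ precedes all of $X_\Gamma$ and lies in a cube of side $9R$. Each source belongs to at most $C$ of the sets $Y_\Gamma$. Since $K\ge0$, we have $I_R\le\sum_\Gamma I(X_\Gamma,Y_\Gamma)$. Equation~\eqref{sep1}, Cauchy--Schwarz and $2\gamma\ge1$ give the first of the bounds
\[
I_R\le CR^{1/2}|X|^{1/2}|Y|^\gamma,\qquad I_R\le CR^{-\kappa}|X||Y| .
\]
The second follows from Eqs.~\eqref{K1} and \eqref{K2}. Summing the smaller bound over $R$ gives $C(|X|^{1/2}|Y|^\gamma)^{1-1/d}(|X||Y|)^{1/d}$, which is Eq.~\eqref{I1}.

With absorption, Eq.~\eqref{K2} shows that pairs with $t\ge2r$ contribute at most
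\[
C\min(|X|,|Y|)\sum_{v\neq0}|v|^{1-d}e^{-|v|/l}\le Cl\min(|X|,|Y|).
\]
The other pairs in $I_R$ have $r>R/2$. By Eq.~\eqref{sep2} they contribute at most $Ce^{-R/2l}R\ln(2R)\sqrt{|X||Y|}$. The sum over $R$ proves the last claim.
\end{proof}

Take at most $n$ sources, and a finite set $X$ on which $M\ge u$. Choose times with $\Phi(x,s_x)\ge u/2$. Then $u|X|\le CB\,I(X,Y)$, and Eq.~\eqref{I1} gives
\[
\#\{x:M(x)\ge u\}\le Cn\,\big(Bn^{2/(d+1)}/u\big)^p .
\]
For $\alpha>s_d$ we have $\E T^{-p}<\infty$, so $\Lambda_n\le Cn(Bn^{2/(d+1)})^p$. Lemma~\ref{count} now gives Eq.~\eqref{tail}. Taking the largest $n$ with $CBn^{2/(d+1)}\le1/e$ completes the proof of Theorem~\ref{th:sound}(b).

With absorption the same count is at most $Cn(Bl\ln l/u)^2$, and $\E T^{-2}<\infty$ for $\alpha>1$. This completes the proof of Theorem~\ref{th:damped}(a).

\subsubsection{Explosion at every strength}

The lower bounds pass the ignition from one group of spots to the next. Like John's proof of blow-up for nonlinear waves~\cite{John}, they rest on the positivity of $K$. Write $Q(Y)=\sum_{y\in Y}Q_y$.

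\begin{lemma}\label{relay}
Let $1\le W\le R$, and let $Y$ be a set of ignited spots within distance $R$ of $x\notin Y$. Suppose all arrival times $t_y+|x-y|$ lie in $[s-V,s]$. Then $x$ has ignited by time $s+W$ if
\[
T_x\le c\,Q(Y)\,(WR)^{-\kappa}\,\frac W{V+W}.
\]
\end{lemma}

\begin{proof}
By Eq.~\eqref{K3} and $K\ge0$, the right side is a lower bound for the average of $\Phi(x,t)$ over $s-V\le t\le s+W$.
\end{proof}

One special case needs no lower bound on the ignition times.
\begin{quote}
(S) If $R\ge1$ and $Y\subset\{|y|\le R\}$ has ignited by time $4R$, then every $x$ with $|x|\le2R$ and $T_x\le cQ(Y)R^{1-d}$ has ignited by time $8R$.
\end{quote}
To see this, apply the lemma with radius $3R$, $W=R$ and $s=V=7R$.

\emph{Proof of Theorem~\ref{th:sound}(a).} Fix $B>0$ and a large constant $A$. We will choose a large radius $R$ and a level $u_0$, equal to a $B$-dependent constant times $R^{-\kappa}$, such that
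\begin{equation}\label{gain}
BR\,u_0^{\beta-1}\ge A .
\end{equation}
For $k\ge0$ put $R_k=2^kR$, $u_k=\min(1,2^ku_0)$ and $S_k=\{R_k/2<|x|\le R_k\}$. Call a spot of $S_k$ \emph{fuel} if $u_k/2\le T_x\le u_k$. Let $G_k$ be the event that $T_x\ge|x|^{-d}$ throughout $S_k$ and that the fraction of fuel in $S_k$ is at least $\Prob(T\ge1/2)/2$.

The events $G_k$ are independent. For large $R$ each has positive probability, since it occurs when all of $S_k$ is fuel. As $u_k=1$ eventually, Chebyshev's inequality and a union bound give $\sum_k[1-\Prob(G_k)]<\infty$. Thus, with positive probability, all $G_k$ occur and $T_0\ge1/2$. We work on this event.

Suppose the fuel of $S_k$ has ignited by time $4R_k$. Its total strength is at least $cBu_k^\beta R_k^d$. The sequence $R_ku_k^{\beta-1}$ is nondecreasing because $\beta\ge0$. So for large $A$ the level in (S) is at least
\[
cBR_ku_k^\beta\ge cAu_k\ge2u_k\ge u_{k+1},
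\]
and the fuel of $S_{k+1}$ has ignited by time $4R_{k+1}$. Once $u_k=1$, (S) ignites every spot with $|x|\le2R_k$. It therefore suffices to ignite the fuel of $S_0$ by time $4R$.

If $\beta<s_d$, take $u_0=cBR^{-\kappa}$. By Eq.~\eqref{K3} the seed alone ignites this fuel by time $R$. Condition \eqref{gain} holds for large $R$, since $\kappa(\beta-1)<1$.

The case $\beta=s_d$ includes the three-dimensional quadratic model. Here $\kappa(\beta-1)=1$, and we take $u_0=(A/BR)^\kappa$ to satisfy \eqref{gain}. The pulse of the seed must now be amplified. We impose the further independent event, of positive probability, that
\[
\tfrac12\zeta|y|^{-\kappa}\le T_y\le\zeta|y|^{-\kappa}\qquad\text{for }0<|y|\le R/2 .
\]
Given $\varepsilon>0$, choose $\zeta=\zeta(B,\varepsilon)<1$ so small that the seed guarantees $t_y\le|y|$ for these spots, and that $Q_y/T_y\le\varepsilon/|y|$.

We first show that the spots near the seed cannot fire much earlier than this. Let $t_*$ be the first ignition time of a spot with $|x|>R/2$, and put $b_x=T_xe^{|x|-t_x}$. For $x\ne0$ with $t_x\le t_*$, Eq.~\eqref{K4} gives
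\[
b_x\le C_1B+C\varepsilon\sum_{y\ne0:\ t_y<t_x}\frac{b_y}{|y|}\,|x-y|^{-\kappa}e^{|x|-|y|-|x-y|}.
\]
With $\omega=x/|x|$ and $w=1/|x|$, we have $|x|-|y|\le(1-w)\,\omega\cdot(x-y)+1$. By Eq.~\eqref{fresnel}, the sum without the factors $b_y/|y|$ is at most $C|x|$. For a small constant $\varepsilon$, induction over the ignitions gives $b_x\le2C_1B|x|$, that is,
\[
t_x\ge|x|-\ln(2C_1B|x|/T_x).
\]
Let $R$ be large. Applying this bound to the first outer spot, for which $T_x\ge|x|^{-d}$, we find $t_*>R/4$. The bound then applies to all spots with $0<|y|\le R/4$, and gives
\[
|y|-W\le t_y\le|y|,\qquad W=\sqrt R .
\]

Now fix $x\in S_0$. Let $Y$ consist of the spots with $W\le|y|\le R/4$ whose angle $\vartheta$ with $x$ obeys $\vartheta^2\le W/|y|$. Since $|y|\le|x|/2$, the law of cosines gives
\[
0\le|y|+|x-y|-|x|\le|y|\vartheta^2\le W .
\]
So all arrival times from $Y$ lie in $[|x|-W,|x|+W]$. Each range $s\le|y|<2s$ with $W\le s\le R/8$ contains at least $cs(Ws)^\kappa$ points of $Y$, each of strength at least $cB\zeta^\beta s^{-1-\kappa}$. Adding the dyadic ranges gives $Q(Y)\ge cB\zeta^\beta W^\kappa\ln R$. By Lemma~\ref{relay}, $x$ has ignited by time $4R$ if $T_x\le cB\zeta^\beta R^{-\kappa}\ln R$. For large $R$ this level exceeds $u_0$. \qed

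\subsubsection{A needle-shaped nucleus}

To obtain the correct exponent we replace the ball by a needle, the geometry known in Fourier analysis as Knapp's example. This requires control of early ignition at every step.

\emph{Proof of Theorem~\ref{th:sound}(c).} Let $A\ge1$ be a large constant. Until $A$ is fixed below, $c$ and $C$ do not depend on it. We take $B$ small in terms of $A$.

\emph{Geometry.} Put
\[
m=\lceil4\log_2(1/B)\rceil,\qquad W=Am,\qquad R=W/B,\qquad u_0=cBR^{-\kappa},
\]
and, for $k\ge0$,
\[
W_k=2^{(k-m)_+}W,\qquad R_k=\max(R,W_k),\qquad u_k=\min(1,2^ku_0).
\]
For small $B$ we have $u_0\ge2^{-m}$, so $u_k=1$ for $k\ge m$. Also
\begin{equation}\label{sums}
BR_k\le W_k\le R_k,\qquad\sum_{j\le k}W_j\le(m+2)W_k .
\end{equation}
Write $x=(x_1,x_\perp)$. With $z_0=R$ and $z_{k+1}=z_k+2R_k$, define the disjoint blocks
\[
D_k=\big\{x\in\Z^d:\ z_k\le x_1\le z_k+R_k,\ |x_\perp|\le\sqrt{W_kR_k}\big\}.
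\]
The size $|D_k|$ is comparable to $R_k(W_kR_k)^\kappa$. The first $m$ blocks amplify the pulse, and the later ones widen it. For $y\in D_k$ and $x\in D_{k+1}$ we have $R_k\le x_1-y_1\le4R_k$ and $|x_\perp-y_\perp|\le3\sqrt{W_kR_k}$. Hence
\begin{equation}\label{geom}
|x-y|\le5R_k,\qquad0\le|x-y|-(x_1-y_1)\le5W_k .
\end{equation}
Call a spot of $D_k$ fuel if $u_k/2\le T_x\le u_k$, and let $Y_k$ be the set of these spots.

\emph{Change of measure.} Define a product measure $\widetilde\Prob$ as follows. The seed is conditioned on $T_0\ge1/2$. For $k<m$, each threshold in $D_k$ is drawn from $\rho$ conditioned on $[u_k/2,u_k]$ with probability $u_k^{1-\beta}$, and from $\rho$ otherwise. All other thresholds keep the law $\rho$. Since $\Prob(u_k/2\le T\le u_k)\ge e^{-Cm}$,
\begin{equation}\label{cost}
\frac{d\widetilde\Prob}{d\Prob}\le\exp\big[Cm^2R(WR)^\kappa\big]
=\exp\big[CA^dm^{d+2}B^{-(d+1)/2}\big].
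\end{equation}
It suffices to show that every spot ignites with $\widetilde\Prob$-probability at least $1/2$. We use two events.

First, $|Y_k|$ is binomial with mean at least $cu_k^{1-\beta}|D_k|\ge cu_0|D_k|\ge cmW_k^\kappa$. It falls below half its mean with probability at most $\exp(-cmW_k^\kappa)$. The sum of these probabilities over $k$ tends to $0$ as $B\to0$. So with probability at least $3/4$, for all $k$,
\begin{equation}\label{fuel}
|Y_k|\ge cu_k^{1-\beta}|D_k|,\qquad Q(Y_k)\ge cBu_kR_k(W_kR_k)^\kappa .
\end{equation}

Second, the change of measure adds at most $u_k^{1-\beta}\cdot CBu_k^{\beta-1}$ to the mean of $Q_y/T_y$, so this mean is at most $CB$ at every site. By Eqs.~\eqref{K4} and \eqref{fresnel}, Lemma~\ref{paths} applies with $\mu=1$ and $h(v)=(1-w)v_1$, where $w=CB$. By Markov's inequality, with probability at least $3/4$ every ignited spot satisfies $t_y\ge(1-w)y_1-\ln(4/T_y)$. For $y\in Y_k$ we have $y_1\le2\sum_{j\le k}R_j$ and $T_y\ge2^{-m-1}$. Equation~\eqref{sums} then gives
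\begin{equation}\label{early}
t_y\ge y_1-CmW_k\qquad\text{for all }k\text{ and all ignited }y\in Y_k .
\end{equation}

\emph{Propagation.} Assume Eqs.~\eqref{fuel} and \eqref{early}. We show by induction that every $y\in Y_k$ ignites, with
\[
t_y\le y_1+L_k,\qquad L_k=W+6\sum_{j<k}W_j\le CmW_k .
\]
On $D_0$ we have $|y|\le y_1+W\le3R$. If the constant in $u_0$ is small, the seed ignites $Y_0$ in time, by Eq.~\eqref{K3}. Suppose the claim holds for $k$, and let $x\in D_{k+1}$. By Eqs.~\eqref{geom} and \eqref{early}, the arrival times from $Y_k$ lie in
\[
[\,x_1-CmW_k,\ x_1+L_k+5W_k\,].
\]
Apply Lemma~\ref{relay} with radius $5R_k$, width $W_k$ and $V\le CmW_k$. By Eq.~\eqref{fuel}, $x$ has ignited by time $x_1+L_{k+1}$ if $T_x\le cBu_kR_k/m$. This level is at least $cAu_k$. We now fix $A$ so that $cA\ge2$, which closes the induction.

For large $k$ we have $W_k=R_k$ and $u_k=1$, so $Q(Y_k)\ge cBR_k^d$. The set $Y_k$ satisfies the hypothesis of (S) with radius $CmR_k$. The level in (S) is at least $cBm^{1-d}R_k$, which tends to infinity with $k$. Hence every spot ignites, and Eq.~\eqref{cost} gives Eq.~\eqref{lower}. \qed

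\emph{Proof of Theorem~\ref{th:damped}(b).} Absorption lowers $K$, so Eq.~\eqref{early} still holds. While $R_k\le l$, all distances used in the induction are at most $5l$, and absorption changes only the constants. If $l\ge2R$, there is a $k\ge m$ with $l/2<W_k=R_k\le l$. The induction reaches this block, and $|Y_k|\ge cl^d$ by Eq.~\eqref{fuel}. \qed

\section{Conclusion}\label{sec:end}

The phase diagram of disordered hot spots depends on how the spots interact. Heat conduction supports an inert phase at every finite relaxation time, and in the quadratic model also without dissipation. Undamped sound supports none in any of the three bulk disorder models of Ref.~\cite{S18}. For the linear and inverse models, the explosion probability at small $B$ has the exact exponent $(d+1)/2$.

Equation~\eqref{exponent} suggests why a simulation can still show a sharp onset. Among $\mathcal N$ independent trials, explosions first appear at $B=(\ln\mathcal N)^{-2/(d+1)+o(1)}$, which drifts to zero very slowly. We have not compared this asymptotic law with the published data.

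The results have limits. They concern the continuum equations of Ref.~\cite{S18}, and not the finite-difference scheme used there. The lower bounds use the positivity of the pulse in Eq.~\eqref{wave}, so they do not cover pulses with a rarefaction phase. We have not treated sound in the embedded layer, and for $\beta>1$ we have no matching bounds on the explosion probability. We have not shown that an infinite explosion occurs at finite $l$ when $B$ is near $1/l$. For bulk heat with $\tau=\infty$ and $\beta\le1$, we have not shown that the doubly exponential bound can be replaced by zero.

Finally, the order of the transition at finite dissipation, and with it the tricritical point, is not settled here. In two dimensions, Grassberger has conjectured from simulations that depinning in isotropic media with short-range disorder is always percolative~\cite{Grassberger}. It would be interesting to know whether hot spots follow this rule.

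\end{document}
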